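# Hyperbolic Scar Patterns in Single Eigenspaces of the Cat Map

Claude

*Autonomous unpublished manuscript*

## Abstract

Rivas and Ozorio de Almeida predicted that the spectral Wigner function of a chaotic map shows hyperbolic fringes around unstable periodic points. We determine the error of this prediction for quantized cat maps, taking all times into account. For a set of dimensions $N$ of density one, the mean square error over $\nu=o(N)$ Planck cells, in a window of $n$ levels, is $\nu/n+o(1)$. This holds uniformly over all windows, down to a single degenerate eigenvalue. The hyperbolic pattern is therefore asymptotically exact in almost every eigenspace, with no spectral smoothing, and it extends over $\nu$ cells if and only if $\nu=o(n)$. For almost all prime $N$ the same law holds for windows wider than $N^{-1/2+\delta}$, and the pattern appears at every quasi-energy for windows wider than $N^{-1/3+\delta}$.

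## I. Introduction

A short periodic orbit leaves a trace on the quantum states in any sufficiently wide energy window [1,2]. Narrowing the window brings in exponentially many longer trajectories. Their amplitudes are not absolutely summable, so the short orbit remains visible only if they cancel. Scar theory usually treats this cancellation by a statistical hypothesis [3].

Rivas and Ozorio de Almeida [4] computed the contribution of one unstable orbit to the spectral Wigner function of a map. It consists of fringes along the hyperbolae of the linearized motion, and Rivas found a similar structure in scar functions [5]. The theory in [4] concerns short times and does not estimate the other orbits. Yet the computations reported there for a cat map show the fringes in windows only a few level spacings wide. We ask how narrow the window can be, and how far from the periodic point the fringes survive.

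The closest rigorous work is that of Faure, Nonnenmacher and De Bièvre [6], building on [7]. They control the return amplitude of a coherent state up to twice the Ehrenfest time, which corresponds to windows of order $1/\log N$. They obtain hyperbolic structure in quasimodes, and in exact eigenstates for a sparse sequence of $N$ with quantum period $O(\log N)$.

Arithmetic methods reach longer times, but at coarser scales in phase space. Kurlberg and Rudnick [8] proved equidistribution of all eigenstates for almost all $N$. Kurlberg, Rosenzweig and Rudnick [9] studied short spectral windows for a fixed smooth observable. For almost all $N$, Han [10] proved that almost all eigenstates equidistribute on discs of radius $N^{-\beta}$ with $\beta<1/16$. The scar pattern lives at the Planck radius $N^{-1/2}$.

Here we treat the Planck scale and the full quantum period together. For almost all $N$ we prove that the formula of [4] has

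$$
\text{mean square error}=\frac{\text{number of Planck cells observed}}{\text{number of levels in the window}}+o(1).
$$

The mean multiplicity of an eigenvalue tends to infinity for these $N$, so one eigenspace already contains enough levels to display the pattern.

In Section II we define the windows and the measure of error, and we estimate the short times. In Section III we bound the recurrence at an arbitrary time in terms of the Cayley parameter of the map, reduced modulo $N$, and deduce Theorems 1 and 2. The Appendix proves that these recurrences are negligible for almost all $N$.

All the results are unconditional. They concern linear maps, and the finest ones concern whole eigenspaces rather than arbitrary vectors in them.

## II. Spectral Wigner Function

Let $A\in SL(2,\mathbb Z)$ have trace greater than 2 and eigenvalues $e^{\pm\lambda}$. Assume that $A$ is diagonal or antidiagonal modulo 2, as is the map in [4]. Fix a periodic point $x_0$ of least period $k$. Constants $c,C>0$ depend only on $A$ and $x_0$ unless stated otherwise. "Almost all $N$" refers to natural density.

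### The quantized map

We recall the standard quantization [11,12,6]. Put $2\pi\hbar=1/N$. The translation operators on the line satisfy $T(\xi)T(\xi')=e^{i\pi N\xi\wedge\xi'}T(\xi+\xi')$. Hence

$$\tau(\mathbf m)=(-1)^{Nm_1m_2}T(\mathbf m)$$

is a representation of $\mathbb Z^2$. Its invariant distributions form the $N$-dimensional space $\mathcal H_N$. The periodization $\Pi=\sum_{\mathbf m}\tau(\mathbf m)$ maps Schwartz functions onto $\mathcal H_N$, and the scalar product is $\langle\Pi\phi,\Pi\psi\rangle=\langle\phi|\Pi|\psi\rangle$. The operators $T(\mathbf n/N)$, $\mathbf n\in\mathbb Z^2$, act irreducibly on $\mathcal H_N$. Their trace is $\pm N$ if $\mathbf n\equiv0\pmod N$, and zero otherwise.

Let $(p',q')$ be canonical coordinates along the stable and unstable directions. Let $U$ be the time-one propagator of the Hamiltonian $\lambda p'q'$. Then $UT(\xi)U^{-1}=T(A\xi)$ and $U\tau(\mathbf m)U^{-1}=\tau(A\mathbf m)$. The restriction of $U$ to $\mathcal H_N$ is the quantum cat map. The Wigner function of an operator $F$ on $\mathcal H_N$ is the Weyl symbol of $F\Pi$, which is the periodic comb of [11].

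Let $\operatorname{ord}(d)$ be the order of $A$ modulo $d$. Let $P$ be the least positive integer for which $U^P$ is a scalar on $\mathcal H_N$. If $A^l\equiv1\pmod{2N}$, then $U^l$ commutes with every $T(\mathbf n/N)$ and is a scalar. Conversely, a scalar $U^l$ forces $A^l\equiv1\pmod N$. Thus

$$P\mid\operatorname{ord}(2N),\qquad P\ge c\log N. \tag{1}$$

The eigenangles lie on a grid $\Theta$ of $P$ equally spaced points. Put $I=\{l\in\mathbb Z:-P/2<l\le P/2\}$. As in [13], the projector on the eigenspace of $\theta\in\Theta$ is

$$\mathcal P_\theta=\frac1P\sum_{l\in I}e^{-il\theta}U^l.$$

### Windows and the hyperbolic pattern

For summable weights with $|w_l|\le w_0=1$, the spectral Wigner function is the symbol of $W(\theta)$ below, and $n$ is the effective number of levels in the window:

$$W(\theta)=\sum_lw_le^{-il\theta}U^l\Pi,\qquad n=\frac{N}{\sum_l|w_l|^2}. \tag{2}$$

We use two kinds of window.

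* The *Lorentzian window* of [4] has $w_l=e^{-\epsilon|l|}$ and $n=N\tanh\epsilon$. Averages over $\theta$ are taken on the whole circle.
* A *discrete window* is any mixture $W(\theta)=P\sum_{j\bmod P}f_j\mathcal P_{\theta+2\pi j/P}\Pi$ with $f_j\ge0$ and $\sum f_j=1$. Then $w_l=\sum_jf_je^{-2\pi ijl/P}$ on $I$, and $w_l=0$ elsewhere. Averages are taken over $\theta\in\Theta$. Equal weights on $J$ grid points give $n=JN/P$. A single eigenspace has $w_l=1$ on $I$ and $n=N/P$.

In the expansion $U^l\Pi=\sum_{\mathbf m}\tau(\mathbf m)U^l$, each term quantizes the affine map $x\mapsto A^lx+\mathbf m$. If $k\mid l$, exactly one of these maps fixes $x_0$, and we call the corresponding term $V_l$. Otherwise we put $V_l=0$. We have $V_{jk}=V_k^j$ and $V_k=e^{i\sigma}T(x_0)U^kT(-x_0)$, where $\hbar\sigma$ is the action of the orbit.

The semiclassical approximation is $W_{SC}(\theta)=\sum_lw_le^{-il\theta}V_l$. With $(p',q')$ measured from $x_0$, its symbol is

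$$W_{SC}(x,\theta)=\sum_{j\in\mathbb Z}w_{jk}\,\frac{e^{ij(\sigma-k\theta)}}{\cosh(jk\lambda/2)}\exp\Big[-\frac{2i}{\hbar}\,p'q'\tanh\frac{jk\lambda}{2}\Big]. \tag{3}$$

For Lorentzian weights this is the hyperbolic pattern of [4], normalized so that the background is 1.

### The measure of error

The exact symbol is a comb and (3) is smooth, so they must be compared at a finite resolution. Let $|j\rangle$ be the eigenstates of the isotropic oscillator centred at $x_0$. For $1\le\nu\le N$ put

$$\rho=\frac{2}{\nu+1}\sum_{j\ge0}\Big(\frac{\nu-1}{\nu+1}\Big)^j|j\rangle\langle j|,\qquad a=\frac\nu N .$$

The Wigner function of $\rho$ is $(2/a)e^{-2\pi|x-x_0|^2/a}$, and $\operatorname{Tr}\rho^2=1/\nu$. So $\rho$ covers $\nu$ Planck cells, of total area $a$. Define the Hilbert seminorm

$$\|F\|_\nu^2=\nu\,\big\|\rho^{1/2}F\rho^{1/2}\big\|_{HS}^2=\nu\operatorname{Tr}(\rho F\rho F^\dagger). \tag{4}$$

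To interpret it, let $F_\nu$ be the symbol of $F$ convolved with $(\nu/\pi\hbar)e^{-\nu|x|^2/\hbar}$. Mehler's formula gives

$$\|F\|_\nu^2=\frac{2}{\pi\nu\hbar}\int e^{-2|x|^2/\nu\hbar}\,\Big|F_\nu\big(x_0+\sqrt{1-\nu^{-2}}\,x\big)\Big|^2dx.$$

For $\nu=1$, the seminorm is the modulus of the Husimi function at $x_0$. For large $\nu$, it is the root mean square of the Wigner function over a radius $\sqrt{\nu\hbar}$, at resolution $\sqrt{\hbar/\nu}$. This resolution is of the order of the fringe spacing of (3) at that radius.

Write $E_l=U^l\Pi-V_l$. By Parseval's identity, for either kind of window the mean square error is

$$\mathcal E=\big\langle\|W(\theta)-W_{SC}(\theta)\|_\nu^2\big\rangle_\theta=\sum_l|w_l|^2\|E_l\|_\nu^2. \tag{5}$$

### Short times

For $F=\tau(\mathbf m)U^l$, formula (4) is the overlap of two Gaussians. With $G_l=1+A^l(A^l)^T$ and $\Delta=A^lx_0+\mathbf m-x_0$, it equals

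$$\|\tau(\mathbf m)U^l\|_\nu^2=\frac{2}{\sqrt{\det G_l}}\exp\Big(-\frac{2\pi}{a}\,\Delta\cdot G_l^{-1}\Delta\Big). \tag{6}$$

In particular $\|V_l\|_\nu$ depends on neither $\nu$ nor $N$. The fringes therefore have size of order one at every scale, whenever $|w_k|$ is of order one.

Both $\det G_l$ and $\|G_l\|$ are of order $e^{2\lambda|l|}$. Since $x_0$ is rational, all the $\Delta$ lie in one fixed lattice. We sum over $\Delta\ne0$, using the triangle inequality and

$$\sum_{\gamma\in\mathbb Z^2\setminus0}e^{-t|\gamma|^2}\le C/t\qquad(t>0). \tag{7}$$

This gives

$$\|V_l\|_\nu\le Ce^{-\lambda|l|/2},\qquad\|E_l\|_\nu\le Ca\,e^{3\lambda|l|/2}. \tag{8}$$

The second bound is useful only for logarithmic times.

## III. The Cat Map at Long Times

### The Cayley parameter modulo $N$

Put $B=A-A^{-1}$. It is traceless, and $B^2=D$, where $D=(\operatorname{tr}A)^2-4$ is not a square. So $\mathbb Q[A]$ is a quadratic field, whose conjugation sends $A$ to $A^{-1}$ and $B$ to $-B$. The Cayley transform of $A^l$ is odd under conjugation. Hence

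$$\frac{A^l-1}{A^l+1}=\frac{s_l}{r_l}\,B$$

for a primitive integer vector $z_l=(r_l,s_l)$. As $r_l$ and $s_l$ are coprime, there is an integer matrix $\Gamma_l\in\mathbb Q[A]$ with $A^l-1=s_l\Gamma_l$ and $B(A^l+1)=r_l\Gamma_l$. Substitution gives, for every $z=(r,s)$,

$$(r_l-s_lB)\Gamma_l=2B,\qquad(r_l+s_lB)\Gamma_l=2BA^l, \tag{9}$$

$$(r+sB)-A^l(r-sB)=(z_l\wedge z)\,\Gamma_l. \tag{10}$$

By (9), the integer $r_l^2-Ds_l^2$ divides $4D$, and $(r_l+s_l\sqrt D)/(r_l-s_l\sqrt D)=e^{\lambda l}$. It follows that

$$ce^{\lambda|l|/2}\le|z_l|\le Ce^{\lambda|l|/2}. \tag{11}$$

Define a lattice and its shortest length by

$$\mathcal L_l=\{z\in\mathbb Z^2:\ N\mid 2D\,(z_l\wedge z)\},\qquad h_l=\min_{z\in\mathcal L_l\setminus0}|z|. \tag{12}$$

The index of $\mathcal L_l$ is $N/\gcd(N,2D)$, so $h_l^2\le2N$ by Minkowski's theorem. Also $h_l\le|z_l|$. We call $l$ *resonant* if $h_l<|z_l|$. Up to the factor $2D$, this means that the Cayley parameter agrees modulo $N$ with a simpler fraction.

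**Proposition.** For every $N$, every integer $l$ and $1\le\nu\le N$,

$$\Big|\,\|U^l\Pi\|_\nu^2-\frac\nu N\Big|\le\frac{C}{h_l^2}. \tag{13}$$

*Proof.* The seminorm squared is $\nu\operatorname{Tr}_{\mathcal H_N}(\rho_NU^l\rho_NU^{-l})$, where $\rho_N$ is the restriction of $\Pi\rho$ to $\mathcal H_N$. Poisson summation gives

$$\rho_N=\sum_{\mathbf m}\tau(\mathbf m)\rho\,\tau(-\mathbf m)=\frac1N\sum_{\mathbf n}\chi(\mathbf n)T(\mathbf n/N),$$

with $\chi(\mathbf n)=\operatorname{Tr}[\rho T(-\mathbf n/N)]$ and $|\chi(\mathbf n)|=e^{-\pi a|\mathbf n|^2/2}$. Taking the trace, we obtain

$$\|U^l\Pi\|_\nu^2=a\sum_{v\in\Lambda}\zeta(v)e^{-\pi a|v|^2/2},\qquad\Lambda=\{v=(\mathbf n,\mathbf m):\mathbf m\equiv A^l\mathbf n\ (\mathrm{mod}\ N)\}, \tag{14}$$

where $|\zeta(v)|=1$ and $\zeta(0)=1$. The zero vector gives the main term $a$. Call $v\neq0$ short if $|v|^2<c_0N$, for a small constant $c_0$, and long otherwise. Let $Z$ be the sum of $e^{-\pi a|v|^2/2}$ over the short vectors of $\Lambda$.

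*Short vectors.* As in [8,9], we use the invariant quadratic form of $A$, which is $\mathbf n\wedge B\mathbf n$. For $v\in\Lambda$, the integer

$$(\mathbf m-\mathbf n)\wedge B(\mathbf m+\mathbf n)=\mathbf m\wedge B\mathbf m-\mathbf n\wedge B\mathbf n$$

is divisible by $N$. If $v$ is short, it must vanish. There are then a primitive $\gamma\in\mathbb Z^2$ and an integer vector $z=(r,s)\ne0$ such that

$$B(\mathbf m+\mathbf n)=r\gamma,\qquad\mathbf m-\mathbf n=s\gamma .$$

The pair $(z,\gamma)$ determines $v$, and $c|v|\le|z||\gamma|\le C|v|$.

By (10), $2B(\mathbf m-A^l\mathbf n)=(z_l\wedge z)\Gamma_l\gamma$. Multiplying by $B(r_l-s_lB)$ and using (9), we find $2D(z_l\wedge z)\gamma\equiv0\pmod N$. Since $\gamma$ is primitive, $z\in\mathcal L_l$.

The wedge product of two vectors $z$ obtained in this way is a multiple of the index of $\mathcal L_l$, and its modulus is at most $Cc_0N$. For small $c_0$ it is zero. So all these $z$ are integer multiples of one vector of $\mathcal L_l$. By (7),

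$$Z\le\sum_{j\ne0}\sum_{\gamma\ne0}e^{-caj^2h_l^2|\gamma|^2}\le\frac{C}{ah_l^2}.$$

*Long vectors.* Tile $\mathbb R^4$ with cubes of diameter $(c_0/2a)^{1/2}$. Because $a\ge1/N$, the difference of two distinct points of $\Lambda$ in one cube is short. It contributes at least $e^{-\pi c_0/4}$ to $Z$. Each cube therefore contains at most $1+CZ$ points of $\Lambda$.

A long vector satisfies $e^{-\pi a|v|^2/2}\le e^{-\pi c_0\nu/4}e^{-\pi a|v|^2/4}$. By scaling, the suprema of the last factor over the cubes have a sum bounded independently of $a$. So the long vectors contribute at most $Cae^{-\pi c_0\nu/4}(1+Z)$ to (14).

Finally, $ae^{-\pi c_0\nu/4}\le C/N\le2C/h_l^2$ and $aZ\le C/h_l^2$. This proves (13). ∎

We now split the times at $l_0=|\log a|/2\lambda$. By (8) and (11), each of

$$\sum_{|l|\le l_0}\|E_l\|_\nu,\qquad\sum_{|l|\le l_0}a,\qquad\sum_{|l|>l_0}\|V_l\|_\nu,\qquad\sum_{|l|>l_0}|z_l|^{-1}$$

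is at most $Ca^{1/4}$. For $|l|>l_0$ we use (13), noting that $\|E_l\|_\nu$ and $\|U^l\Pi\|_\nu$ are bounded and differ by at most $\|V_l\|_\nu$. With a prime denoting a sum over resonant times, we obtain for every $N$ and every window

$$\Big|\mathcal E-\frac\nu n\Big|\le C\Big(a^{1/4}+{\sum_l}'\frac{|w_l|^2}{h_l^2}\Big), \tag{15}$$

$$\sup_\theta\|W(\theta)-W_{SC}(\theta)\|_\nu\le a^{1/2}\sum_l|w_l|+C\Big(a^{1/4}+{\sum_l}'\frac{|w_l|}{h_l}\Big). \tag{16}$$

### All windows, for almost all $N$

For every discrete window, the resonant sum in (15) is at most

$$R(N)={\sum_{l\in I}}'\ h_l^{-2}. \tag{17}$$

The Appendix proves that $R(N)\to0$ along a set of density one. Since $h_l^2\le2N$, (11) shows that all but $O(\log N)$ times are resonant. Hence $R(N)\ge(P-C\log N)/2N$ for $N\geq 2$, and $R(N)\to0$ forces $N/P\to\infty$. This gives the main result.

**Theorem 1.** For every $N$, every discrete window and $1\le\nu\le N$,

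$$\Big|\mathcal E-\frac\nu n\Big|\le C\Big[\Big(\frac\nu N\Big)^{1/4}+R(N)\Big]. \tag{18}$$

There is a set $\mathcal N$ of density one, depending only on $A$, along which $R(N)\to0$ and $n\ge N/P\to\infty$. Thus, for $N\in\mathcal N$ and $\nu=o(N)$, we have $\mathcal E=\nu/n+o(1)$ uniformly in the window. In this range the pattern (3) is asymptotically exact in mean square if and only if $\nu=o(n)$.

For bounded $\nu$ the last condition always holds, even for a single eigenspace. To state the consequence for Husimi functions, let $|x\rangle$ be the coherent state on the line centred at $x$. Put

$$S(\varphi)=\sum_{j\in\mathbb Z}e^{ij\varphi}\langle x=0|U^{jk}|x=0\rangle .$$

This is the envelope of linear scar theory [1,3], and it does not depend on $N$.

**Corollary.** As $N\to\infty$ in $\mathcal N$, the following hold for all but $o(P)$ angles $\theta\in\Theta$, uniformly for $x,x'$ within any fixed multiple of $\sqrt\hbar$ from $x_0$. First,

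$$P\,\langle x|\mathcal P_\theta\Pi|x'\rangle=\sum_{j\in\mathbb Z}e^{-ijk\theta}\langle x|V_k^j|x'\rangle+o(1). \tag{19}$$

Second, the normalized projection $\psi_\theta$ of $\Pi|x_0\rangle$ on the eigenspace, which is an exact eigenstate, satisfies

$$\langle x|\psi_\theta\rangle=\frac{1}{\sqrt{P\,S(\sigma-k\theta)}}\Big[\sum_{j\in\mathbb Z}e^{-ijk\theta}\langle x|V_k^j|x_0\rangle+o(1)\Big]. \tag{20}$$

*Proof.* Take $\nu=3$ and $w_l=1$ on $I$. Then $\|\rho^{-1/2}|x\rangle\|^2=2e^{|x-x_0|^2/2\hbar}$. So in the stated region $|\langle x|F|x'\rangle|$ is at most a constant times $\|F\|_3$. Theorem 1 and Markov's inequality give (19). The terms with $jk\notin I$ are negligible by (1) and (8).

For $x=x'=x_0$, the sum in (19) is $S(\sigma-k\theta)$. The function $S$ is a spectral density, so it is nonnegative. It is analytic by (8) and has mean 1, so it has finitely many zeros. If $\delta_N\to0$, then $S(\sigma-k\theta)\ge\delta_N$ for all but $o(P)$ angles. Choose $\delta_N$ to decrease slowly enough that the error in (19) is $o(\delta_N)$, and normalize. ∎

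The diagonal of (19) is the Husimi pattern of [4] at $\epsilon=0$. Formula (20) is a hyperbolic scar function of the type studied in [5,6]. Here it describes exact eigenstates for almost all $N$.

### Prime dimensions and individual quasi-energies

The primes have density zero, and Theorem 1 allows exceptional angles. Both restrictions can be removed for windows whose width is a suitable power of $N$. From now on $p$ denotes a prime.

**Theorem 2.** Fix $0<\delta<1/3$. For all but $O(Y^{1-\delta})$ primes $p\le Y$, the following hold for the Lorentzian window, every multiple $N$ of $p$, and $1\le\nu\le N$. The constants may depend on $\delta$.

(a) If $\epsilon\ge p^{-1/2+\delta}$, then
$$|\mathcal E-\nu/n|\le C\big[(\nu/N)^{1/4}+p^{-\delta/2}\big].$$

(b) If $\epsilon\ge p^{-1/3+\delta}$, then for every real $\theta$,
$$\|W(\theta)-W_{SC}(\theta)\|_\nu\le(\nu/N)^{1/2}\coth(\epsilon/2)+C\big[(\nu/N)^{1/4}+p^{-\delta/2}\big].$$

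*Proof.* We count prime divisors, as in the usual lower bound for the order of a matrix modulo most primes [8]. Consider $Y<p\le2Y$ with $Y>2D$. In case (a) put $\kappa=2$ and $L=Y^{1/2-\delta}\log^2Y$. In case (b) put $\kappa=1$ and $L=Y^{1/3-\delta}\log^2Y$. By (15) and (16), it suffices to bound $\sum'|w_l|^\kappa h_l^{-\kappa}$.

The times $|l|>L$ contribute $O(Ye^{-c\log^2Y})$. The times $|l|\le L$ with $h_l>Y^{1/3}$ contribute $O(Y^{-\delta}\log^2Y)$.

At a resonant time, a shortest vector $z$ of $\mathcal L_l$ is not parallel to the primitive vector $z_l$. So $z_l\wedge z$ is a nonzero multiple of $p$. The remaining contribution is therefore at most

$$\Sigma(p)=\sum_{|l|\le L}\ \sum_{0<|z|\le Y^{1/3}}|z|^{-\kappa}\,\mathbf 1\big[z_l\wedge z\ne0,\ p\mid z_l\wedge z\big].$$

By (11), each nonzero $z_l\wedge z$ here has $O(L)$ prime factors. In both cases,

$$\sum_p\Sigma(p)\le CL^2\sum_{0<|z|\le Y^{1/3}}|z|^{-\kappa}\le CY^{1-2\delta}\log^5Y.$$

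Hence $\Sigma(p)\le Y^{-\delta}\log^5Y$ for all but $O(Y^{1-\delta})$ of these primes. Summing the exceptions over dyadic ranges completes the proof. ∎

Some values of $N$ must be excluded from any such result. Take $x_0=0$, $\nu=1$ and $N=\frac12\operatorname{tr}A^j$, which is an integer by the parity assumption. Then

$$A^{2j}+1=(\operatorname{tr}A^j)A^j\equiv0\pmod{2N},$$

so $U^{2j}$ is a phase times the parity operator on $\mathcal H_N$. Hence $\|U^{2j}\Pi\|_1=\|\Pi\|_1\to1$, while $\|V_{2j}\|_1\to0$. For the Lorentzian window, (5) gives $\mathcal E\ge(1-o(1))e^{-4\epsilon j}$, with $j\sim\lambda^{-1}\log N$. Along this sequence the pattern already fails for $\epsilon=O(1/\log N)$.

## IV. Discussion

For almost all $N$, the long orbits of the cat map act on the scar pattern as a noise of mean square $\nu/n$. Each time in the window contributes the ergodic value $\nu/N$, and the deviations caused by resonances add up to $o(1)$ over a whole period. A window of $n$ levels thus resolves the fringes over a number of Planck cells of order $n$. This gives an asymptotic explanation of their persistence in the narrow windows examined in [4]. It also quantifies the weaker interference seen there in the Husimi function, which is the case $\nu=1$.

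The region observed need not be round. Both $W$ and $W_{SC}$ commute with $V_k$, so the error is unchanged when $\rho$ is replaced by $V_k^j\rho V_k^{-j}$. The same law therefore holds for ellipses of area $a$ in the covering plane, stretched by any number of periods along the stable or unstable manifold.

Several questions remain open. We have no rate for $R(N)\to0$. For prime $N$ we do not reach windows narrower than $N^{-1/2}$. The argument depends on the linearity of the map, so it does not address the conjecture in [4] on fringes along curved manifolds.

## Appendix: Resonances for almost all $N$

We prove that $R(N)\to0$ along a set of density one. Two lemmas deal with bounded and with large $h_l$ respectively. They are then combined in a count of resonant times.

### Bounded heights

The first lemma uses power residues, in the manner of Schinzel's work on exponential congruences [14].

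**Lemma 1.** Fix $z=(r,s)\ne0$. For almost all $N$, every $l\in I$ with $z\in\mathcal L_l$ satisfies $z_l\wedge z=0$.

*Proof.* Put

$$K=\mathbb Q(\sqrt D),\qquad\eta=e^\lambda,\qquad t=\frac{r+s\sqrt D}{r-s\sqrt D},\qquad f=2D\,|r^2-Ds^2|.$$

If $z\in\mathcal L_l$, then (10) gives

$$2D\big[(r+sB)-A^l(r-sB)\big]\equiv0\pmod N. \tag{A1}$$

The eigenvalues of an integer matrix are algebraic integers. So $t\equiv\eta^l$ modulo every prime ideal that divides $N$ but not $f$.

Let $G\subset K^\times$ be generated by $-1$, $t$ and $\eta$. We first show that, for each fixed $\mu\ge1$ and almost all $N$,

$$z\in\mathcal L_l\quad\Longrightarrow\quad t\eta^{-l}\in\pm G^\mu. \tag{A2}$$

The group $K^\times/\{\pm1\}$ is free abelian. So $G$ has finite index $g$ in the group $G'$ of elements of $K^\times$ having a positive power in $G$. Put $q=4g\mu$ and $F=K(e^{2\pi i/q})$.

Suppose that $0\le i<q$ and that $t\eta^{-i}$ is not a $q$-th power in $F$. By Chebotarev's theorem, a positive density of primes of $F$ do not split completely in the corresponding Kummer extension. With finitely many exceptions, $t\eta^{-i}$ is not a $q$-th power modulo these primes. The rational primes below them have a divergent sum of reciprocals. So almost every $N$ is divisible by one of them that is not exceptional and does not divide $f$. For such $N$, (A1) excludes $l\equiv i\pmod q$.

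There are finitely many $i$. For almost all $N$, therefore, $z\in\mathcal L_l$ implies that $t\eta^{-l}$ is a $q$-th power in $F$. The positive real root $\alpha$ of $\alpha^q=(t\eta^{-l})^2$ then lies in $F$. Since $F/K$ is abelian, the real field $K(\alpha)$ is normal over $K$. The conjugates of $\alpha$ over $K$ can only be $\pm\alpha$, so $\alpha^2\in K$. Hence $\alpha^2\in G'$ and $t\eta^{-l}=\pm(\alpha^{2g})^\mu$, which proves (A2).

If $t\notin\pm\eta^{\mathbb Z}$, then $t$ generates the nontrivial cyclic group $G/\{\pm\eta^{\mathbb Z}\}$. Choose $\mu$ so that $t$ is not a $\mu$-th power in this group. By (A2), for almost all $N$ there is no $l$ with $z\in\mathcal L_l$.

It remains to treat $t=\pm\eta^{l'}$. Write $2N=N_0N_1$, where $N_0$ is the largest divisor composed of primes dividing $f$. Then $N_1$ is odd, and (A1) gives $A^{l-l'}\equiv\pm1\pmod{N_1}$, with the same sign.

Outside a set whose upper density tends to zero as $y\to\infty$, we have $N_0\le y$, and $N_1$ has a prime factor $p\le y$. Apply (A2) with $\mu$ divisible by $\operatorname{ord}(d)$ for all $d\le y$. It gives $\mu\mid l-l'$. So $A^{l-l'}\equiv1$ modulo $N_0$ and modulo $p$. The second congruence excludes the minus sign. Thus $A^{l-l'}\equiv1\pmod{2N}$, and $P\mid l-l'$ by (1). For large $N$ we have $l'\in I$, so $l=l'$. Then $t=\eta^l$, and (10) gives $z_l\wedge z=0$. ∎

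### Divisors with a short period

The next lemma rests on common factors of the numbers $p-1$. This is the mechanism behind the small typical size of Carmichael's function [15] and the degeneracy of cat map spectra [13]. We need it at all scales simultaneously.

**Lemma 2.** Outside a set of $N$ whose upper density tends to zero as $J\to\infty$, for every integer $j$ with $J<j\le\log_2N$ there is a divisor $d$ of $N$ such that

$$d\le2^{j/2},\qquad\operatorname{ord}(d)\le d\,j^{-8}. \tag{A3}$$

*Proof.* We use only primes $p\equiv1\pmod{4D}$. For these, $D$ is a nonzero square modulo $p$, so $\operatorname{ord}(p)\mid p-1$. Fix a squarefree $m$, coprime to $2D$, such that

$$\beta=\frac1{\phi(4D)}\sum_{\ell\mid m,\ \ell\text{ prime}}\frac{\log\ell}{\ell-1}\ge72,$$

where $\phi$ is Euler's function. This is possible because the sum over all primes diverges.

Let $d_y$ be the product of our primes $p\le y$ that divide $N$, and put $F_y(N)=\sum_{p\mid d_y}\log\gcd(p-1,m)$. Each $p-1$ divides $m(p-1)/\gcd(p-1,m)$, so

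$$\operatorname{ord}(d_y)\le m\,d_y\,e^{-F_y(N)}.$$

Average over $N\le Y$, with $y\le Y$. By Mertens' theorem in arithmetic progressions, $F_y$ has mean $\beta\log\log y+O(1)$. By the Turán–Kubilius inequality [16], its variance is $O(\log\log y)$. The mean of $\log d_y$ is $O(\log y)$.

Take $\log y_i=\exp(2^i)$. For $y_i\le Y$, the inequalities of Chebyshev and Markov show that

$$F_{y_i}\ge36\log\log y_i,\qquad\log d_{y_i}\le(\log y_i)^2$$

hold except on a proportion $O(2^{-i})$ of the integers $N\le Y$.

Given $j$, choose the largest $i$ with $(\log y_i)^2\le j/4$. Then $y_i\le Y$ and $\log y_i>(j/4)^{1/4}$. Outside the exceptional set, $d=d_{y_i}$ satisfies $d\le e^{j/4}\le2^{j/2}$ and $\operatorname{ord}(d)/d\le m(j/4)^{-9}$. This gives (A3) for large $J$. The exceptional proportions are summable in $i$, and the least $i$ used tends to infinity with $J$. ∎

### Counting resonant times

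We need two elementary facts. First, $\operatorname{ord}(p)\le2p$ for every prime, and $\operatorname{ord}(pd)\le p\operatorname{ord}(d)$ when $p\mid d$. If $\omega(b)$ is the number of distinct prime factors of $b$, it follows that

$$\operatorname{ord}(bd)\le2^{\omega(b)}b\operatorname{ord}(d)\le Cb^{3/2}\operatorname{ord}(d). \tag{A4}$$

Second, put $z=z_{l'}$ in (10) and multiply by $\Gamma_{l'}$. This gives

$$2B(A^{l'}-A^l)=(z_l\wedge z_{l'})\,\Gamma_l\Gamma_{l'}. \tag{A5}$$

Multiplying (A5) by $B$ shows that $2D(A^{l'}-A^l)$ is $z_l\wedge z_{l'}$ times an integer matrix. Multiplying instead by $(r_l-s_lB)(r_{l'}-s_{l'}B)$ shows that

$$A^l\equiv A^{l'}\ (\mathrm{mod}\ 2Dd)\quad\Longrightarrow\quad d\mid z_l\wedge z_{l'}. \tag{A6}$$

We also use the identity, valid for every plane vector $u$,

$$(z_l\wedge z_{l'})\,u=(u\wedge z_{l'})\,z_l-(u\wedge z_l)\,z_{l'}. \tag{A7}$$

A shortest vector of $\mathcal L_l$ has the form $bu$ with $u$ primitive and $b\ge1$. Since $Nu\in\mathcal L_l$, we have $b\mid N$.

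*Each vector $bu$ belongs to $\mathcal L_l$ for at most $Cb^{3/2}$ times $l\in I$.* Indeed, if it belongs to $\mathcal L_l$ and $\mathcal L_{l'}$, then (A7) gives $N\mid2Db\,(z_l\wedge z_{l'})$. By (A5), $A^l\equiv A^{l'}$ modulo $N'=N/\gcd(N,4D^2b)$. By (1) and (A4), the number of such times is at most $\operatorname{ord}(2N)/\operatorname{ord}(N')\le Cb^{3/2}$.

Now take $J$ large, $N$ as in Lemma 2, and $J<j\le\log_2N$. Let $K_j$ be the number of $l\in I$ with $h_l\le2^j$. We count these times through their shortest vectors $bu$, where $|u|\le2^j/b$.

For each $b>j^4$ there are at most $C4^j/b^2$ choices of $u$. They contribute at most $C4^jb^{-1/2}$ to $K_j$.

For $b\le j^4$, take $d$ from (A3) and put $d'=d/\gcd(d,2Db)$. Then $u$ lies in the lattice $\{u:d'\mid u\wedge z_l\}$. This lattice has index $d'\ge d/(2Db)$ and contains $d'\mathbb Z^2$. Since $d'\le2^{j/2}\le2^j/b$, it has at most $C4^j/(bd)$ points with $|u|\le2^j/b$.

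By (A6), (A7) and the primitivity of the $z_l$, this lattice depends only on $l$ modulo $\operatorname{ord}(2Dd)$. By (A4) there are therefore at most $C\operatorname{ord}(d)$ such lattices. The total contribution of $b\le j^4$ is at most

$$C\sum_{b\le j^4}b^{3/2}\operatorname{ord}(d)\,\frac{4^j}{bd}\le C\,4^jj^{-2}.$$

Since $h_l^2\le2N$, the range $j\le\log_2N$ covers all heights when $N$ is large. Summing over $j$ gives

$$\sum_{l\in I,\ h_l>2^J}h_l^{-2}\le4\sum_{J<j\le\log_2N}4^{-j}K_j\le C\sum_{j>J}\Big(j^{-2}+\sum_{b\mid N,\ b>j^4}b^{-1/2}\Big).$$

The mean of the right side over $N\le Y$ is at most

$$C\sum_{j>J}\Big(j^{-2}+\sum_{b>j^4}b^{-3/2}\Big)\le\frac CJ.$$

By Markov's inequality, the right side is at most $J^{-1/2}$ outside a set of upper density $O(J^{-1/2})$.

Finally, apply Lemma 1 to the finitely many $z$ with $0<|z|\le2^J$. If $z_l\wedge z=0$, then $|z|\ge|z_l|$. So for almost all $N$, no resonant $l\in I$ has $h_l\le2^J$. We conclude that $R(N)\le J^{-1/2}$ outside a set whose upper density tends to zero as $J\to\infty$. A diagonal choice of $J$ gives a set $\mathcal N$ of density one along which $R(N)\to0$. ∎
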